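\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Dehn surgery, three summands and Grushko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cabling Conjecture predicts that no surgery on a knot in $S^3$ has three non-trivial connected summands. Howie proved that, if such a surgery exists, then the orders of its two lens space summands add up to at most one more than the bridge number of the knot. We give a short proof of this inequality, in which the main combinatorial analysis is replaced by a single relation in the fundamental group and an application of Grushko's theorem.
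\end{abstract}

\maketitle

\section{Introduction}

According to the Cabling Conjecture of Gonz\'alez-Acu\~na and Short \cite{GAS}, every reducible surgery on a non-trivial knot in $S^3$ is the surgery on a cable knot along the slope of its cabling annulus. Those surgeries have two prime summands \cite{GL1}, so one expects the following.

\begin{conjecture}[Two summands conjecture]
A manifold obtained by Dehn surgery on a knot in $S^3$ has at most two prime summands.
\end{conjecture}

By work of Sayari \cite{Sa1}, Valdez S\'anchez \cite{V} and Howie \cite{H1}, a counterexample would be the sum of two lens spaces and a homology sphere. (Throughout, a lens space has finite, non-trivial fundamental group.) Sayari \cite{Sa2} showed that its slope $r$ and the bridge number $b$ of the knot would satisfy $|r|\le(b-1)(b-2)$. The purpose of this note is to give a simpler proof of Howie's improvement of that bound.

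\begin{thmA}[Howie \cite{H2}]\label{main}
Suppose that $r$-surgery on a knot $k\subset S^3$ of bridge number $b$ yields $M_1\#M_2\#M_3$, where $M_1,M_2$ are lens spaces with fundamental groups of orders $\ell_1,\ell_2$, and $M_3$ is a homology sphere with $\pi_1(M_3)\neq1$. Then
$$\ell_1+\ell_2\le b+1.$$
\end{thmA}

\begin{corA}\label{maincor}
In the same situation, $|r|=\ell_1\ell_2\le b(b+2)/4$.
\end{corA}

Howie intersects a level sphere for $k$ with two reducing spheres, and shows that a failure of the inequality produces a \emph{sandwiched disk} between two Scharlemann cycles. The hard part is to exclude such a disk. He does so by a detailed study of the edges inside it, using the great cycles of \cite{CGLS}. This eventually produces a third lens space summand, contrary to his solution of the Scott--Wiegold problem \cite{H1}.

Zufelt \cite{Z} later proved that $|r|\le b$, which is stronger than Theorem \ref{main} and which we do not recover. His proof starts from Howie's lemmas on Scharlemann cycles. It also needs the Gordon--Luecke theorem on great webs, extended to a disconnected surface, and Hoffman's theorem on strict great cycles \cite{Hoff}, extended to three summands.

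We keep Howie's outline, but never look inside a sandwiched disk. Its boundary reads a relation $x^mzy^n=1$, which puts conjugates of both lens space groups, together with a meridian of $k$, in the two-generator group $\<x,y\>$. By Grushko's theorem this group is generated by conjugates of the lens space groups, so the meridian dies in $\pi_1(M_3)$, which is absurd. A similarly short argument replaces the other combinatorial step of \cite{H2}, which shows that Scharlemann disks for the two spheres do not overlap.

Thus we use no great cycles or webs, and neither Hoffman's theorem nor the Scott--Wiegold theorem. Apart from classical facts we quote three results, on which both earlier proofs also rest: reducing slopes are integers, thin position provides a good level sphere, and a Scharlemann cycle exists.

In \S\ref{graphs} we construct the graphs, following \cite{H2}. In \S\ref{schar} we establish the properties of Scharlemann disks and find a sandwiched disk. The statements there are known, and we indicate which proofs are Howie's. The main new argument is in \S\ref{sd}.

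\section{The spheres and the graphs}\label{graphs}

From now on $M=M_1\#M_2\#M_3$ is as in Theorem \ref{main}. Write $M=X\cup T$, where $X$ is the exterior of $k$ and $T$ is the filling solid torus, with core $k'$. Put $A_i=\pi_1(M_i)$ for $i=1,2$, and let
$$\rho\colon\pi_1(M)=A_1*A_2*\pi_1(M_3)\longrightarrow\pi_1(M_3)$$
be the projection. The group $H_1(M)$ is cyclic of order $\ell_1\ell_2$, so every sphere in $M$ separates.

The knot $k$ is non-trivial and $M$ is reducible, so $r$ is an integer \cite{GL1}. Hence $k'$ is homotopic in $M$ to a meridian of $k$, and so normally generates $\pi_1(M)$. In particular
\begin{equation}\label{weight}
\rho(k')\neq1.
\end{equation}

We use two classical theorems on free products (see \cite{LS}). By Kurosh's theorem, a subgroup $K$ of $B_1*\dots*B_s$ is the free product of a free group and of subgroups $K\cap gB_jg^{-1}$, one for each $j$ and each double coset $KgB_j$. By Grushko's theorem, the minimal number of generators is additive under free products.

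Fix a non-trivial, freely indecomposable free factor $A_3$ of $\pi_1(M_3)$. It is perfect, hence not cyclic. If $M$ is cut along disjoint spheres, then $\pi_1(M)$ is the free product of the groups of the pieces. By Kurosh's theorem each $A_j$ is conjugate into the group of exactly one piece, which is said to \emph{carry} $A_j$. For $i=1,2$, an \emph{$i$-sphere} is a sphere with $A_i$ carried by one side and $A_3$ by the other. We have:
\begin{itemize}
\item[$(*)$] If a compact connected submanifold $N\subset M$ is bounded by spheres, exactly one of which is an $i$-sphere, then $N$ carries $A_i$ or $A_3$.
\end{itemize}
Indeed, if both groups are carried by components of $M\smallsetminus N$, then the number of $i$-spheres in $\partial N$ is $0$ or $2$. In particular, surgery on an $i$-sphere along a disk gives two spheres of which at least one is an $i$-sphere, because the three spheres cobound a simply connected region.

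Let $p_i$ be the least number of points in which an $i$-sphere meets $k'$ transversely, and call an $i$-sphere \emph{minimal} if it attains this number. As $X$ is irreducible, $p_i>0$.

\begin{lemma}\label{spheres}
There are a minimal $1$-sphere $\widehat P_1$ and a minimal $2$-sphere $\widehat P_2$ which are disjoint.
\end{lemma}

\begin{proof}
This is the usual cut-and-paste argument. Choose the two minimal spheres to meet transversely, away from $k'$, in as few circles as possible, and suppose that they do meet. Among all disks in either sphere bounded by these circles, take one, $E$, with fewest points of $k'$. We may assume that $E$ is innermost and, by symmetry, that $E\subset\widehat P_2$. Each of the two spheres obtained by surgery on $\widehat P_1$ along $E$ meets $k'$ at most $p_1$ times, and meets $\widehat P_2$ in fewer circles. One of them is a $1$-sphere, a contradiction.
\end{proof}

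We may assume that $\widehat P_i$ meets $T$ in $p_i$ meridian disks. Put $P_i=\widehat P_i\cap X$ and $P=P_1\cup P_2$. Say that two properly embedded surfaces in $X$ with non-empty boundaries \emph{meet neatly} if they are transverse and each boundary component of one meets each boundary component of the other exactly once.

\begin{theorem}[Gabai {\cite[\S4(A)]{G}}]\label{gabai}
Put the non-trivial knot $k$ in thin position, and let $F\subset X$ be a properly embedded surface with non-empty boundary of integer slope. After an isotopy of $F$, there is a level sphere $\widehat Q$ such that $Q=\widehat Q\cap X$ meets $F$ neatly and no arc of $F\cap Q$ is boundary-parallel in $F$.
\end{theorem}

Connectedness of $F$ plays no part here, and as in \cite{H2} we take $F=P$. Let $q$ be the number of components of $\partial Q$. The width of $k$ is at least $2+4+\dots+q+\dots+4+2=q^2/2$, while a $b$-bridge position has width $2b^2$. Hence
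\begin{equation}\label{bridge}
q\le2b.
\end{equation}

We may also assume that no circle of $P\cap Q$ bounds a disk in $Q$. For suppose that an innermost such disk has its boundary in $P_i$. Surgery along it gives a new $i$-sphere, which by minimality retains all $p_i$ points of $k'$. The discarded disk therefore lies in the interior of $P_i$, so we have removed a circle of $P\cap Q$ without disturbing the arcs or any of the conditions above.

Let $G_i$ be the graph whose \emph{vertices} are the components of $\partial Q$ and whose \emph{edges} are the arcs of $P_i\cap Q$. Its \emph{faces} are the pieces of $Q$ cut along these arcs. The boundary of a face consists of edges and of \emph{corners} in $\partial Q$. A disk face contains no circle of $P\cap Q$, so it lies on one side of $\widehat P_i$ and is embedded in $Q$.

Identify $T$ with $D^2\times k'$ in such a way that the components of $\widehat P_i\cap T$ have the form $D^2\times\{\mathrm{pt}\}$ and the vertices have the form $\{\mathrm{pt}\}\times k'$. Each vertex is then a copy of $k'$. Each corner of $G_i$ is a copy of an arc of $k'$ between consecutive points of $\widehat P_i$, called its \emph{label}. Orient $Q$ and $k'$, and call a vertex \emph{positive} or \emph{negative} according as its boundary orientation agrees with $k'$ or not. Since $k$ crosses $\widehat Q$ in alternating directions, there are $q/2$ vertices of each sign.

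A \emph{Scharlemann disk} is a disk face whose corners all have the same label and lie on vertices of the same sign. Its \emph{length} is the number of its corners, and we allow length $1$. A label occurs only once at each vertex, so the length is also the number of vertices of the disk.

\begin{theorem}[Gordon--Luecke {\cite[\S\S2--3]{GL2}}]\label{gl}
Let $Q'\subset X$ be any connected planar surface with meridional boundary which meets $P_i$ neatly. If no arc of $P_i\cap Q'$ is boundary-parallel in either surface, then the graph formed by these arcs in $Q'$ has a Scharlemann disk.
\end{theorem}

The surface $Q'$ need not be incompressible. See \cite[\S\S2--5]{Go} for an exposition.

\section{Scharlemann disks}\label{schar}

The first lemma and its proof are essentially \cite[Lemma 2.1]{H2}.

\begin{lemma}\label{length}
Let $\Delta$ be a Scharlemann disk of $G_i$ with label $\alpha$, and put $H=D^2\times\alpha$. Then $\Delta$ has length $\ell_i$, and the image of $\pi_1(\widehat P_i\cup H\cup\Delta)$ in $\pi_1(M)$ is a conjugate of $A_i$. It is generated by the loop made of $\alpha$ and any path in $\widehat P_i$ joining the ends of $\alpha$.
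\end{lemma}

\begin{proof}
Let $n$ be the length, $a$ the loop just described, and $N$ a regular neighbourhood of $\widehat P_i\cup H\cup\Delta$. Then $\pi_1(N)=\<a\mid a^n\>$. One component of $\partial N$ is parallel to $\widehat P_i$. The other is obtained by tubing $\widehat P_i$ along $H$ and compressing the resulting torus along $\Delta$. It is a sphere meeting $k'$ in $p_i-2$ points, so it is not an $i$-sphere.

Thus $\pi_1(N)$ is a free factor of $\pi_1(M)$, and by $(*)$ it contains a conjugate of $A_i$ or of $A_3$. It must be $A_i$, since $A_3$ is not cyclic. As $A_i$ is a maximal finite subgroup of $\pi_1(M)$, this conjugate is all of $\pi_1(N)$.
\end{proof}

The next fact was noted by Hoffman \cite[p.~551]{Hoff} and Sayari \cite[Lemma 6.1]{Sa2}. We deduce it from Theorem \ref{gl} by doubling $Q$.

\begin{lemma}\label{two}
Each $G_i$ has at least two Scharlemann disks.
\end{lemma}

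\begin{proof}
By Lemma \ref{length}, no disk face of $G_i$ has just one corner, so no edge is boundary-parallel in $Q$. Theorem \ref{gl} gives a Scharlemann disk $\Delta$. Form $Q'$ from two parallel copies of $Q$ by joining them with a small tube at an interior point of $\Delta$. The arcs of $P_i\cap Q'$ are parallel in $P_i$ to those of $P_i\cap Q$. The faces in $Q'$ are one annulus and two copies of each face of $G_i$ other than $\Delta$. So Theorem \ref{gl} applies to $Q'$, and shows that one of those other faces is a Scharlemann disk.
\end{proof}

Part (a) below is proved as in \cite[Corollary 3.2]{H2}. Part (b) takes the place of \cite[Lemma 3.1]{H2}, and has a different proof.

\begin{lemma}\label{disjoint}
\textup{(a)} Distinct Scharlemann disks of $G_i$ have no vertex in common.

\textup{(b)} If $\Delta_1,\Delta_2$ are Scharlemann disks of $G_1,G_2$ respectively, then they are disjoint subsets of $Q$, though they may have corners on the same vertex.
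\end{lemma}

\begin{proof}
(a) Distinct Scharlemann disks $\Delta,\Delta'$ at the same vertex have different labels, and so run over different handles $H,H'$. A regular neighbourhood of $\widehat P_i\cup H\cup H'\cup\Delta\cup\Delta'$ then has fundamental group $\Z_{\ell_i}*\Z_{\ell_i}$. Its first homology is finite, so it is bounded by spheres. Hence $\Z_{\ell_i}\oplus\Z_{\ell_i}$ is a summand of the cyclic group $H_1(M)$, a contradiction.

(b) Let $\alpha_1,\alpha_2$ be the labels. Edges of $G_1$ and $G_2$ do not meet, so if the disks intersect then an edge of one lies in the other. Say that the edge $e$ of $\Delta_1$ lies in $\Delta_2$. Extend $e$ radially into $T$, so that it joins the two ends of $\alpha_1$. These ends lie in $\alpha_2$, and bound a subarc $\delta$ of it. By Lemma \ref{length}, the loop $\alpha_1\cup e$ generates a conjugate of $A_1$, while the loop $\delta\cup e\subset(D^2\times\alpha_2)\cup\Delta_2$ is conjugate into $A_2$. Therefore $\delta\ne\alpha_1$, and $\delta$ is the complementary arc of $k'$. But then $k'$ is homotopic to the product of the two loops, contrary to \eqref{weight}.
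\end{proof}

Now shrink each vertex to a point, so that $Q$ becomes a sphere, which we identify with $\widehat Q$. Scharlemann disks $\Delta_1$ of $G_1$ and $\Delta_2$ of $G_2$ become embedded polygons meeting only in their common vertices. Suppose that there are $t\ge2$ of these. Then $\widehat Q\smallsetminus(\Delta_1\cup\Delta_2)$ consists of $t$ open disks, each bounded by a path in $\partial\Delta_1$ and a path in $\partial\Delta_2$ that meet only at their two ends. We call them the \emph{lunes} of the pair $(\Delta_1,\Delta_2)$.

\begin{definition}
A \emph{sandwiched disk} is a lune with no vertex in its interior.
\end{definition}

This notion and the following count come from \cite[Definition 3.3 and Lemma 3.4]{H2}.

\begin{lemma}\label{count}
If $\ell_1+\ell_2\ge q/2+2$, then there is a sandwiched disk.
\end{lemma}

\begin{proof}
Assume that $\ell_2\ge\ell_1$, and choose two Scharlemann disks from each graph. The two from $G_2$ have $2\ell_2>q/2$ vertices between them, so they have opposite signs. Let $\Delta_1,\Delta_1'$ be the two from $G_1$. Let $\Delta_2$ be the chosen disk of $G_2$ with the same sign as $\Delta_1$, and $\Delta_2'$ the one with the same sign as $\Delta_1'$; possibly $\Delta_2=\Delta_2'$.

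Let $t$ and $t'$ be the numbers of common vertices of the pairs $(\Delta_1,\Delta_2)$ and $(\Delta_1',\Delta_2')$. Both are at least $\ell_1+\ell_2-q/2\ge2$. The number of vertices on none of the four chosen disks is
\begin{equation}\label{spare}
q-(2\ell_1+2\ell_2-t-t')\le t+t'-4.
\end{equation}

Put $Y=\Delta_1\cup\Delta_2\cup\Delta_1'\cup\Delta_2'$. The set $Y\smallsetminus(\Delta_1\cup\Delta_2)$ is connected: it is $\Delta_1'\cup\Delta_2'$ if $\Delta_2\ne\Delta_2'$, and otherwise it is $\Delta_1'$ with some vertices removed. So it lies in one lune of $(\Delta_1,\Delta_2)$, and the other $t-1$ lunes are components of $\widehat Q\smallsetminus Y$. Likewise $t'-1$ lunes of $(\Delta_1',\Delta_2')$ are components of $\widehat Q\smallsetminus Y$. These differ from the former ones, since they border no edge of $\Delta_1$.

If $\Delta_2=\Delta_2'$, then the fourth chosen disk is disjoint from $Y$, and so meets at most one of these components. In either case we have at least $t+t'-3$ disjoint lunes that miss all four disks. By \eqref{spare}, one of them contains no vertex.
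\end{proof}

\section{Sandwiched disks}\label{sd}

It remains to exclude sandwiched disks. As in \cite[Lemma 2.4]{H2}, the contradiction will come from \eqref{weight}. We reach it through the following observation.

\begin{lemma}\label{rank}
Let $K$ be a subgroup of $\pi_1(M)$ that is generated by two elements and contains a conjugate of $A_1$ and a conjugate of $A_2$. Then $\rho(K)=1$.
\end{lemma}

\begin{proof}
By Kurosh's theorem $K=A_1'*A_2'*K_0$ for some subgroup $K_0$, where $A_i'$ is conjugate to $A_i$. By Grushko's theorem $K_0=1$.
\end{proof}

\begin{theorem}\label{nosand}
Sandwiched disks do not exist.
\end{theorem}

\begin{proof}
Suppose that a lune of $(\Delta_1,\Delta_2)$ contains no vertex. It then comes from a disk $D\subset Q$. All the vertices of $\Delta_1$ and $\Delta_2$ have the same sign, and we orient $k'$ so that they are positive. By Lemma \ref{disjoint}(b), the corners of $\Delta_1$ and $\Delta_2$ at a common vertex are disjoint. Hence so are their labels $\alpha_1,\alpha_2$, and we can write $k'$ as a product of four arcs
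$$k'=\alpha_1\beta_1\alpha_2\beta_2.$$
Let $e_i$ be a path in the sphere $\widehat P_i$ from the start of $\alpha_i$ to its end; it is unique up to homotopy. Define elements of $\pi_1(M)$, based at the start of $\alpha_1$, by
$$x=e_1\beta_1\alpha_2\beta_2,\qquad y=\alpha_1\beta_1e_2\beta_2,\qquad z=e_1\beta_1e_2\beta_2.$$

We read $\partial D$ with the orientation induced from $Q$, pushing its arcs in $\partial Q$ radially onto $k'$. Since $\partial\Delta_i$ reads $(\alpha_ie_i^{-1})^{\ell_i}$, and $D$ lies on the other side of any edge it shares with $\Delta_i$, each such edge contributes $e_i$. Between edges, $\partial D$ runs forwards along $k'$. Thus a vertex of $\Delta_1$ alone contributes $\beta_1\alpha_2\beta_2$, a vertex of $\Delta_2$ alone contributes $\beta_2\alpha_1\beta_1$, and the two common vertices contribute $\beta_1$ and $\beta_2$. If $D$ shares $m+1$ edges with $\Delta_1$ and $n+1$ edges with $\Delta_2$, we obtain
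$$1=(e_1\beta_1\alpha_2\beta_2)^m\,e_1\beta_1\,(e_2\beta_2\alpha_1\beta_1)^n\,e_2\beta_2=x^mzy^n.$$

So $z$ belongs to $K=\<x,y\>$, and hence so do
$$yz^{-1}=\alpha_1e_1^{-1},\qquad z^{-1}x=\beta_2^{-1}(e_2^{-1}\alpha_2)\beta_2,\qquad yz^{-1}x=k'.$$
By Lemma \ref{length}, the first two of these generate conjugates of $A_1$ and $A_2$ respectively. Lemma \ref{rank} now gives $\rho(k')=1$, contrary to \eqref{weight}.
\end{proof}

\begin{theorem}[= Theorem \ref{main}]\label{inequality}
The orders of the two lens space groups satisfy $\ell_1+\ell_2\le b+1$.
\end{theorem}

\begin{proof}
Lemma \ref{count} and Theorem \ref{nosand} give $\ell_1+\ell_2\le q/2+1$, and $q/2\le b$ by \eqref{bridge}.
\end{proof}

\begin{corollary}[= Corollary \ref{maincor}]
The slope satisfies $|r|=\ell_1\ell_2\le b(b+2)/4$.
\end{corollary}

\begin{proof}
We have $\Z_{|r|}\cong H_1(M)\cong\Z_{\ell_1}\oplus\Z_{\ell_2}$, so $|r|=\ell_1\ell_2$ and $\ell_1\ne\ell_2$. Hence
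$$4\ell_1\ell_2=(\ell_1+\ell_2)^2-(\ell_1-\ell_2)^2\le(b+1)^2-1=b(b+2),$$
as required.
\end{proof}

\end{document}
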